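\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3.3cm]{geometry}
\usepackage{amsfonts,amssymb,mathrsfs,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\B{\mathbb{B}}
\newcommand\Z{\mathbb{Z}}
\newcommand\CP{\mathbb{CP}}
\newcommand\Oscr{\mathscr{O}}
\newcommand\Sscr{\mathscr{S}}
\newcommand\Fscr{\mathscr{F}}
\newcommand\Gcal{\mathcal{G}}
\newcommand\Kcal{\mathcal{K}}
\newcommand\Lcal{\mathcal{L}}
\newcommand\Mcal{\mathcal{M}}
\newcommand\Ncal{\mathcal{N}}
\newcommand\Pcal{\mathcal{P}}
\newcommand\bg{\mathbf{g}}
\newcommand\bh{\mathbf{h}}
\newcommand\Symp{\mathrm{Sp}}
\newcommand\Id{\mathrm{Id}}
\newcommand\di{\partial}

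\begin{document}

\begin{center}
{\bf\LARGE Darboux charts around Stein submanifolds and\\[2mm]
an Oka principle for Legendrian immersions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{0.7cm}

\begin{quote}
{\small
\noindent{\bf Abstract}\hspace*{0.1cm}
Let $(X,\xi)$ be a complex contact manifold of dimension $2n+1$. We show that an immersed Stein
submanifold $M$ of dimension at most $n$, isotropic or not, has a holomorphic Darboux chart around it
if and only if the line bundle $TX/\xi$ and the symplectic bundle $\xi$ are topologically trivial over $M$.
Alarc\'on and Forstneri\v c obtained such charts around Legendrian curves. The main step is a parametric
Oka principle for holomorphic immersions $M\to\C^{2n+1}$ which pull the standard contact form back to a
prescribed $1$-form. It contains a holomorphic version of the Gromov--Lees theorem. In particular, every Stein
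manifold of dimension $n\le 3$ admits a holomorphic Lagrangian immersion into $\C^{2n}$.

\vspace*{0.2cm}
\noindent{\bf Keywords}\hspace*{0.1cm} complex contact manifold, Darboux chart, Stein manifold,
Legendrian immersion, Oka principle

\vspace*{0.1cm}
\noindent{\bf MSC (2020):}\hspace*{0.1cm} 53D10; 32E10, 32E30, 32Q56, 53D12}
\end{quote}


\section{Introduction and main results}\label{sec:intro}

A {\em complex contact structure} on a complex manifold $X$ of dimension $2n+1\ge3$ is a holomorphic
hyperplane field $\xi\subset TX$ whose local defining forms $\alpha$ have the property that $d\alpha|_\xi$ is
nondegenerate. The forms $d\alpha|_\xi$ fit together to a symplectic form on $\xi$ with values in the line bundle
$\nu=TX/\xi$. Darboux's theorem identifies a neighborhood of any point of $X$ with a domain in $\C^{2n+1}$, carrying
the kernel of
\[
	\alpha_0=dz-\sum_{i=1}^n y_i\,dx_i=dz-y\cdot dx.
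\]
We write $\omega=\sum_{i=1}^n dx_i\wedge dy_i$ for the standard symplectic form on $\C^{2n}$. A holomorphic immersion
$f\colon M\to X$ is {\em isotropic} if it is tangent to $\xi$, and {\em Legendrian} if in addition $\dim M=n$.
As is customary, isotropic curves are called Legendrian curves for every $n$.

This paper determines when the point in Darboux's theorem can be replaced by a Stein submanifold of dimension at most $n$.
Let $f\colon M\to X$ be a holomorphic immersion of a Stein manifold. By the tubular neighborhood theorem
\cite[Sec.\ 3.3]{Fbook}, $f$ extends to a local biholomorphism $\tilde f$ from a neighborhood of the zero section $M$ of
its normal bundle into $X$. A {\em Darboux chart around $f$} is a holomorphic map $\Phi=(x,y,z)\colon\Omega\to\C^{2n+1}$
on a neighborhood $\Omega$ of the whole zero section such that $\Phi^*\alpha_0$ is a contact form defining
$\tilde f^*\xi$. Any such $\Phi$ is locally biholomorphic.

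A Darboux chart trivializes $f^*\nu$ and provides a symplectic frame of $f^*\xi$. (The existence of a symplectic frame
does not depend on the trivialization of $f^*\nu$, since one may rescale half of the frame.)
Our first main result, proved in Section \ref{sec:proof-main}, says that there are no further obstructions.

\begin{theorem}\label{th:main}
Let $(X,\xi)$ be a complex contact manifold of dimension $2n+1$, let $M$ be a Stein manifold of dimension $m$ with
$1\le m\le n$, and let $f\colon M\to X$ be any holomorphic immersion. The following are equivalent.
\begin{itemize}
\item[\rm (a)] There is a holomorphic Darboux chart $\Phi$ around $f$.
\item[\rm (b)] The bundle $f^*\nu$ is topologically trivial, and $f^*\xi$ has a continuous symplectic frame.
\end{itemize}
In this case $\Phi$ can be chosen injective on $M$, so that it maps a neighborhood of any compact subset of $M$
contactomorphically onto an open subset of $\C^{2n+1}$.
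\end{theorem}

\begin{corollary}\label{cor:low}
In the setting of Theorem \ref{th:main}, a Darboux chart around $f$ always exists if $m=1$ or $M$ is contractible.
For $m\le3$ it exists if and only if $c_1(f^*\nu)=0$. For $m=4$ it exists if and only if $c_1(f^*\nu)=0$ and
$c_2(f^*TX)=0$.
\end{corollary}

All Chern classes are taken with integer coefficients.

The closest earlier result is due to Alarc\'on and Forstneri\v c \cite[Theorem 1.1]{AF}. Around an immersed noncompact
Legendrian curve $M$ they obtained the normal form $dz-y_1\theta-\sum_{i\ge2}y_idx_i$, where $\theta$ is any
holomorphic $1$-form on $M$ without zeros. Choosing $\theta=dx_1$ by the Gunning--Narasimhan theorem \cite{GN} gives a
Darboux chart. We recover their theorem in Remark \ref{rem:AF}. In higher dimension they treated contractible isotropic
Stein submanifolds, with a normal form involving a coframe on $M$ which need not be closed, and they proved a contact neighborhood
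theorem \cite[Sec.\ 5]{AF}. Neither of these produces a map to $\C^{2n+1}$. Forstneri\v c \cite{FMer} later found a
partial normal form along Legendrian admissible sets in Riemann surfaces.

A chart which straightens an isotropic $M$, as in the case of curves, would immerse $M$ into $\C^m$. This is impossible in
general, for instance if $M$ is the complement of a smooth conic in $\CP^2$, which has $c_1\ne0$. One must therefore
first find some immersion of $M$ into $\C^{2n+1}$ which induces the correct $1$-form. This is the subject of our second main result.

Fix a holomorphic $1$-form $\beta$ on $M$. We write maps into $\C^{2n+1}$ as $F=(u,z)$ with $u=(x,y)$. For an open set
$U\subset M$ let
\[
	\Sscr(U)=\{F=(u,z)\in\Oscr(U)^{2n+1}: \text{$u$ is an immersion and } F^*\alpha_0=\beta\}.
\]
Let $\Fscr(U)$ be the space of continuous families of injective $\C$-linear maps
$\Theta_\zeta\colon T_\zeta M\to\C^{2n}$ $(\zeta\in U)$ with $\Theta^*\omega=d\beta$. Both spaces carry the compact-open
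topology. Their elements are called {\em solutions} and {\em formal solutions}, respectively. If $\beta=0$, then
$\Sscr(M)$ is the space of all holomorphic isotropic immersions $M\to\C^{2n+1}$.

\begin{theorem}\label{th:Oka}
Let $\beta$ be a holomorphic $1$-form on a Stein manifold $M$ of dimension $m$, where $1\le m\le n$.
\begin{itemize}
\item[\rm (a)] The map $\Sscr(M)\to\Fscr(M)$, $(u,z)\mapsto du$, is a weak homotopy equivalence.
\item[\rm (b)] Let $F=(u,z)$ be a solution near a compact $\Oscr(M)$-convex set $K$. If $du$ agrees near $K$ with an
element of $\Fscr(M)$, then $F$ is a uniform limit on $K$ of elements of $\Sscr(M)$.
\item[\rm (c)] Injective maps are dense in every path component of $\Sscr(M)$.
\end{itemize}
\end{theorem}

For $\beta=0$ and $m=n$, this is a holomorphic counterpart of the Gromov--Lees theorem on smooth Lagrangian immersions
\cite{GPDR,Lees}. It has the following consequence.

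\begin{corollary}\label{cor:Lag}
For a Stein manifold $M$ of dimension $n$ the following are equivalent.
\begin{itemize}
\item[\rm (i)] $M$ admits a holomorphic Lagrangian immersion into $(\C^{2n},\omega)$.
\item[\rm (ii)] $M$ admits an injective holomorphic Legendrian immersion into $(\C^{2n+1},\alpha_0)$.
\item[\rm (iii)] The bundle $TM\oplus T^*M$, with its natural symplectic form, has a continuous symplectic frame.
\end{itemize}
These conditions always hold if $n\le3$. For $n=4$ they hold if and only if $c_1(M)^2=2c_2(M)$.
\end{corollary}

When $m=1$ and $\beta=0$, part (a) of Theorem \ref{th:Oka} is due to Forstneri\v c and L\'arusson \cite{FL}, and
approximation by Legendrian embeddings, even proper ones, is due to Alarc\'on, Forstneri\v c and L\'opez \cite{AFL}.
On a curve, the equation $F^*\alpha_0=\beta$ only constrains the periods of $y\cdot dx$. For $m\ge2$ it includes the
nonlinear system $u^*\omega=d\beta$, and to our knowledge Theorem \ref{th:Oka} is then new even for $\beta=0$ and $M=\C^m$.
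The Oka principle for immersions subject to no equation goes back to Eliashberg and Gromov; see \cite[Sec.\ 2.1.5]{GPDR},
and Kolari\v c \cite{Kol} for the parametric case. The h-principles of Forstneri\v c \cite{Fcont} for complex contact structures,
and of Giraldo and S\'anchez Arellano \cite{GS} for other holomorphic relations, give solutions on suitable
Stein subdomains. Here the solutions are defined on all of $M$, with its given complex structure.

Theorem \ref{th:Oka} is deduced in Section \ref{sec:proof-Oka} from Studer's homotopy theorem for sheaves \cite{Studer}.
Verifying its hypotheses requires two constructions. In Section \ref{sec:sprays} we introduce shears which depend on an arbitrary
function on the source manifold and take solutions to solutions, and we show that they generate all infinitesimal
deformations. In Section \ref{sec:gluing} we glue solutions by infinite compositions of shears. The shears lose
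derivatives, and one of the two solutions to be glued comes from Runge approximation, so it has no a priori bound. We
deal with both difficulties by an iteration whose order of convergence exceeds the algebraic degree of the shears.

Several ingredients have known prototypes. Dominating sprays and the inversion of underdetermined linear systems by
differential operators are due to Gromov \cite{GOka}, \cite[Sec.\ 2.3.8]{GPDR}. Preserving the immersion condition by perturbations
which vanish to high order on a degeneracy locus is the idea behind the Eliashberg--Gromov method. Decomposing deformations into shears
comes from Anders\'en--Lempert theory \cite{AL}, and looking for a module inside their span from Kaliman and Kutzschebauch \cite{KK}.
The iteration on shrinking domains is of Kolmogorov--Moser type \cite{Moser}.

We do not treat submanifolds of dimension $m>n$, for which our shears are not defined. We also leave open whether the
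injective immersions in Theorem \ref{th:Oka} can be chosen proper.


\section{Shears and sprays of solutions}\label{sec:sprays}

In Sections \ref{sec:sprays}--\ref{sec:proof-Oka} we fix $M$ and $\beta$ as in Theorem \ref{th:Oka}. We give $M$ the
complete K\"ahler metric induced by a proper holomorphic embedding into a Euclidean space. The sup norm and the
$\mathscr C^2$ norm on a set $Y$ are denoted by $\|\cdot\|_Y$ and $|\cdot|_{2,Y}$. A {\em differential polynomial}
in some holomorphic maps is a polynomial in the components of these maps and in their iterated derivatives along finitely many
holomorphic vector fields on $M$.

Write $\Symp=\Symp(2n,\C)$. Let $\Gcal$ be the group of automorphisms $\Psi(u,z)=(\psi(u),z+\kappa(u))$ of
$\C^{2n+1}$ which preserve $\alpha_0$ and for which $\psi$, $\psi^{-1}$ and $\kappa$ are polynomial. Every polynomial automorphism
$\psi$ of $\C^{2n}$ preserving $\omega$ lifts to $\Gcal$, because $\psi^*(y\cdot dx)-y\cdot dx$ is closed.

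\subsection{Shears}
Let $v=(v_1,\dots,v_m)$ be holomorphic vector fields on $M$, and put $\{h_1,\dots,h_m\}=\det(v_jh_i)$. Given a
holomorphic map $F=(x,y,z)\colon U\to\C^{2n+1}$, set
\[
	J=\{x_1,\dots,x_m\},\qquad D_ih=\{x_1,\dots,x_{i-1},h,x_{i+1},\dots,x_m\}\quad(1\le i\le m).
\]
Where $J\neq0$, the functions $x_1,\dots,x_m$ are local coordinates and $D_i=J\,\di/\di x_i$. For $g\in\Oscr(U)$ let
$a_i=JD_ig+4gD_iJ$ and
\[
	\varphi=J^4g,\qquad \varphi_i=J^2a_i,\qquad \varphi_{ij}=JD_ja_i+2a_iD_jJ .
\]
Where $J\ne0$ we have $\varphi_i=\di\varphi/\di x_i$ and $\varphi_{ij}=\di\varphi_i/\di x_j$. On a component of
$U$ where $J\equiv0$, all these functions vanish. Hence, on all of $U$,
\begin{equation}\label{eq:phi}
	d\varphi=\sum_{i=1}^m\varphi_i\,dx_i,\qquad d\varphi_i=\sum_{j=1}^m\varphi_{ij}\,dx_j,\qquad
	\varphi_{ij}=\varphi_{ji}.
\end{equation}
Define
\[
	T^v_gF=\bigl(x,\ y+(\varphi_1,\dots,\varphi_m,0,\dots,0),\ z+\varphi\bigr).
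\]
A {\em datum} is a pair $\sigma=(\Psi,v)$ with $\Psi\in\Gcal$. The corresponding {\em shear} is
$T^\sigma_gF=\Psi^{-1}\circ T^v_g(\Psi\circ F)$, and $J_\sigma$ denotes the function $J$ computed for $\Psi\circ F$.
A {\em spray} is a finite composition
\[
	T_g=T^{\sigma_N}_{g_N}\cdots T^{\sigma_1}_{g_1},\qquad g=(g_1,\dots,g_N)\in\Oscr(U)^N.
\]
The same spray acts over every open set $U\subset M$, and it commutes with restrictions.

\begin{lemma}\label{lem:spray}
For every spray $T$, the map $T_gF=(u',z')$ is a differential polynomial in $(F,g)$ with $T_0F=F$ and
$(T_gF)^*\alpha_0=F^*\alpha_0$. Moreover, $du'=E(F,g)\,du$, where $E(F,g)$ is a differential polynomial with values in
$\Symp$ and $E(F,0)=I$. In particular, $T_g$ maps $\Sscr(U)$ to itself for every $g\in\Oscr(U)^N$.
\end{lemma}

\begin{proof}
For $T^v_g$ this follows from \eqref{eq:phi}, with
$E=\left(\begin{smallmatrix}I&0\\(\varphi_{ij})&I\end{smallmatrix}\right)$, where the symmetric matrix
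$(\varphi_{ij})$ is padded with zeros. By the chain rule, the assertions are preserved by conjugation with
elements of $\Gcal$ and by composition.
\end{proof}

\subsection{The linearized equation}
Let $F=(u,z)\in\Sscr(U)$. For $e=(w,\dot z)\in\Oscr(U)^{2n+1}$ with $w=(\dot x,\dot y)$, put
$H(e)=\dot z-y\cdot\dot x$; this is the value of $\alpha_0$ on $e$ along $F$. The vector $e$ is determined by $H(e)$
and its {\em horizontal part} $w$. A direct calculation gives
\begin{gather}
	(F+e)^*\alpha_0=F^*\alpha_0+\Lcal_Fe-\dot y\cdot d\dot x, \label{eq:quad}\\
	\Lcal_Fe:=d\dot z-\dot y\cdot dx-y\cdot d\dot x=dH(e)+\omega(w,du). \label{eq:L}
\end{gather}
Since $u$ is an immersion, the bundle map $w\mapsto\omega(w,du)$ from $U\times\C^{2n}$ to $T^*U$ is surjective. Its kernel
$\Ncal$ is a vector bundle of rank $2n-m$.

Write $\dot T_Fg=\frac{d}{dt}\big|_{t=0}T_{tg}F$. For a spray as above, $\dot T_Fg=\sum_k\dot T^{\sigma_k}_Fg_k$.
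This is a linear differential operator of first order in $g$, whose coefficients involve derivatives of $F$ of order
at most two. As $\Gcal$ preserves $\alpha_0$, the definition of a shear and Lemma \ref{lem:spray} give
\begin{equation}\label{eq:HT}
	H(\dot T^\sigma_Fg)=J_\sigma^4\,g,\qquad \Lcal_F(\dot T^\sigma_Fg)=0.
\end{equation}
Thus single shears account for $H(e)$. To obtain the directions in $\Ncal$ we combine three shears in such a way that the
derivatives of the coefficient function cancel. We need a simple case of Kleiman's transversality theorem.

\begin{lemma}\label{lem:general}
If $E,E'\subset\C^{2n}$ are linear subspaces with $\dim E+\dim E'\le2n$, then the set of $S\in\Symp$ with $SE\cap E'=0$ is open and dense.
\end{lemma}

\begin{proof}
Openness is clear, and we may assume that $E,E'\neq 0$. Since $\Symp$ is transitive on $\CP^{2n-1}$, the variety of triples
$(S,a,a')\in\Symp\times\mathbb P(E)\times\mathbb P(E')$ with $Sa=a'$ has dimension
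$\dim\Symp+\dim E+\dim E'-2-(2n-1)<\dim\Symp$.
\end{proof}

Let $L_1=\Id$, $L_2$, $L_3\in\Gcal$ be lifts of the linear maps which send $(x_m,y_m)$ to $(x_m,y_m)$, $(y_m,-x_m)$ and
$(-x_m-y_m,x_m)$, respectively, and fix the other coordinates. Their $x_m$-components
\[
	\lambda_1=x_m,\qquad\lambda_2=y_m,\qquad\lambda_3=-x_m-y_m
\]
have sum zero. For a datum $\sigma=(\Psi,v)$ put $L_k\sigma=(L_k\Psi,v)$, $J_k=J_{L_k\sigma}$ and $\Pi=J_1J_2J_3$.
By $\Pi/J_k$ we mean the product of the other two factors.

\begin{lemma}\label{lem:three}
Let $F\in\Sscr(U)$.
\begin{itemize}
\item[\rm (i)] For every datum $\sigma$ there is a section $\eta_\sigma$ of $\Ncal$, given by a differential polynomial of
order two in $F$, such that for every $\mu\in\Oscr(U)$ the vector
\begin{equation}\label{eq:three}
	e=\sum_{k=1}^3\dot T_F^{L_k\sigma}\bigl(\mu\,(\Pi/J_k)^3\bigr)
\end{equation}
satisfies $H(e)=0$ and has horizontal part $\mu\,\eta_\sigma$.
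\item[\rm (ii)] For every $\zeta\in U$, the fibre $\Ncal_\zeta$ is spanned by the vectors $\eta_\sigma(\zeta)$, where $\sigma$
runs over the data with $J_\sigma(\zeta)\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) It suffices to treat $\Psi=\Id$. For general $\Psi$ one applies this case to $\Psi\circ F$ and multiplies the resulting section by the
polynomial matrix $d\psi(u)^{-1}$.

For a linear form $\lambda$ on $\C^{2n}$, define the vector $Y_\lambda$ by $\omega(Y_\lambda,\cdot)=-\lambda$; thus $Y_{x_i}=\di/\di y_i$.
We use the same letter for $\lambda$ and $\lambda\circ u$. Consider the vector valued derivations
\[
	X_k(h)=\sum_{i<m}\{x_1,\dots,x_{i-1},h,x_{i+1},\dots,x_{m-1},\lambda_k\}\,Y_{x_i}+(D_mh)\,Y_{\lambda_k}.
\]
Both $X_k$ and $J_k=D_m\lambda_k$ depend linearly on $\lambda_k$, so $\sum_kX_k=0$ and $\sum_kJ_k=0$. By \eqref{eq:HT} we get
$H(e)=\mu\Pi^3\sum_kJ_k=0$. Where $J_k\ne0$, the horizontal part of $\dot T_F^{L_k\sigma}g$ is $J_k^{-1}X_k(J_k^4g)$.
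Hence, where $\Pi\ne0$, the horizontal part of $e$ equals
\[
	\sum_kJ_k^{-1}X_k(\mu\Pi^3J_k)=\sum_kX_k(\mu\Pi^3)+\mu\Pi^3\sum_k\frac{X_k(J_k)}{J_k}=\mu\,\eta_\sigma,
\]
where $\eta_\sigma:=\Pi^2\sum_k(\Pi/J_k)X_k(J_k)$. On a component of $U$ where some $J_k$ vanishes identically, both $e$ and
$\eta_\sigma$ vanish. So the formula holds on all of $U$. Taking $\mu=1$ and using \eqref{eq:L} and \eqref{eq:HT} gives
$\omega(\eta_\sigma,du)=0$.

(ii) Choose $v$ to be a basis at $\zeta$, and let $\Ncal'\subset\Ncal_\zeta$ be a hyperplane. We must find
$\Psi$ with $J_\sigma(\zeta)\ne0$ and $\eta_\sigma(\zeta)\notin\Ncal'$. Let $E_0$ be the span of
$Y_{x_1},\dots,Y_{x_m},Y_{y_m}$. Since $\dim\Ncal'+\dim E_0=2n$, Lemma \ref{lem:general} gives $S\in\Symp$ such that
\[
	S\Ncal'\cap E_0=0,\qquad S\,du(T_\zeta M)\cap\{x_1=\dots=x_{m-1}=\lambda_k=0\}=0\quad(k=1,2,3).
\]
Composing $F$ with a lift of $S$, we may assume that $S=I$. Then $\Pi(\zeta)\ne0$ for $\sigma=(\Id,v)$. The vector
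$\eta_\sigma(\zeta)$ lies in $E_0$, and its $Y_{x_m}$-coefficient is the value at $\zeta$ of
\[
	\Pi^3\Bigl(\frac{D_mJ_1}{J_1}-\frac{D_mJ_3}{J_3}\Bigr)=\Pi^3\,\frac{J_1}{J_3}\,D_m\Bigl(\frac{J_2}{J_1}\Bigr).
\]
If this is nonzero, we are done. Otherwise, let $\Psi$ be a lift of the map $\psi$ which adds $(x_m-x_m(\zeta))^2$ to $y_m$.
Passing from $F$ to $\Psi\circ F$ keeps $D_m$ and $J_1$, and it adds $2(x_m-x_m(\zeta))$ to $J_2/J_1$. Thus the values $J_k(\zeta)$
are unchanged, while $D_m(J_2/J_1)$ increases by $2J_1$. Since $d\psi=I$ at $u(\zeta)$, the vector
$\eta_{(\Psi,v)}(\zeta)$ is a nonzero element of $E_0$, so it does not lie in $\Ncal'$.
\end{proof}

\begin{lemma}\label{lem:inverse}
Let $W^*\Subset W$ be open subsets of $M$ with $W$ Stein, and let $\Kcal\subset\Sscr(W)$ be compact. There are a spray $T$
and a number $\varrho>0$ with the following property. If $Y\subset W^*$ is open, $F^0\in\Kcal$, and $F\in\Sscr(Y)$ satisfies
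$|F-F^0|_{2,Y}\le\varrho$, then there are a first order linear differential operator
$R\colon\Oscr(Y)^{2n+1}\to\Oscr(Y)^N$ and a holomorphic bundle map $Q\colon T^*Y\to Y\times\C^{2n+1}$ such that
\begin{equation}\label{eq:inverse}
	\dot T_F(Re)=e-Q(\Lcal_Fe)\quad\text{for all }e\in\Oscr(Y)^{2n+1}.
\end{equation}
The coefficients of $R$ and $Q$ are bounded, uniformly continuous functions of $F^0$ and the $2$-jet of $F$, and these functions
do not depend on $Y$.
\end{lemma}

\begin{proof}
Choose a Stein open set $W^{**}$ with $W^*\Subset W^{**}\Subset W$. By Lemma \ref{lem:three} and compactness, there are data
$\sigma_1,\dots,\sigma_l$ such that, for every element of $\Kcal$, the functions $J_{\sigma_j}$ have no common zero on
$\overline{W^{**}}$ and the sections $\eta_j=\eta_{\sigma_j}$ span $\Ncal$ there. Let $T$ be the composition of the $3l$ shears with
data $L_k\sigma_j$.

We use the following observation three times, shrinking $W^{**}$ slightly each time. Let $\Mcal(F)$ be a holomorphic bundle
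map which depends continuously on $F^0$ and the $2$-jet of $F$, and which is surjective when $F=F^0$. By Cartan's Theorem B,
each $\Mcal(F^0)$ has a holomorphic right inverse $Z$, and $Z(\Mcal Z)^{-1}$ is a right inverse of every nearby bundle map $\Mcal$.
Right inverses form a convex set, so a partition of unity on $\Kcal$ yields right inverses $Z^0$ of $\Mcal(F^0)$ depending continuously on $F^0$.
For small $\varrho$, the formula $Z^0(\Mcal(F)Z^0)^{-1}$ then gives a right inverse of $\Mcal(F)$ on $Y$.

In this way we first obtain functions $b_j$ with $\sum_jb_jJ_{\sigma_j}^4=1$. They involve only the $1$-jet of $F$, so the $db_j$ involve only its $2$-jet.
Next we obtain a right inverse $P$ of $w\mapsto\omega(w,du)$. Finally we obtain a right inverse $Z$ of the surjection
\[
	\C^l\oplus T^*Y\to\C^{2n},\qquad(\mu,\theta)\mapsto\sum_j\mu_j\eta_j+P\theta.
\]
Given $e$, put $e'=e-\sum_j\dot T^{\sigma_j}_F(b_jH(e))$ and let $w'$ be its horizontal part. By \eqref{eq:HT} and
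\eqref{eq:L}, $H(e')=0$ and $\omega(w',du)=\Lcal_Fe$. Let $(\mu,\theta)=Zw'$, so that $w'=\sum_j\mu_j\eta_j+P\theta$.
Applying $\omega(\cdot,du)$ shows that $\theta=\Lcal_Fe$. Now subtract from $e'$ the vectors \eqref{eq:three} belonging to
$(\sigma_j,\mu_j)$ for $j=1,\dots,l$. What remains is $Q\theta$, defined as the vector with $H=0$ and horizontal part $P\theta$.
Altogether we have subtracted from $e$ a vector of the form $\dot T_F(Re)$, where $R$ has the stated properties.
\end{proof}


\section{Gluing and approximation of solutions}\label{sec:gluing}

\subsection{Infinite compositions}
Given a spray $T$ consisting of $N$ shears, fix an integer $d\ge2$ which bounds the degrees of the differential polynomials $T_gF$ and $E(F,g)$, and
put
\[
	q=d+1.
\]
Let $\Gamma(U)$ be the set of sequences $\bg=(g_k)_{k\ge0}$ in $\Oscr(U)^N$ with $\|g_k\|_U\le2^{-q^k}$ for all $k$.
In the product of the compact-open topologies it is metrizable, and it is compact by Montel's theorem. Note that $t\bg\in\Gamma(U)$
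whenever $\bg\in\Gamma(U)$ and $t\in[0,1]$. The point of the next lemma is that no relation between the sizes of $F$ and $\bg$ is required.

\begin{lemma}\label{lem:infinite}
For all $F\in\Sscr(U)$ and $\bg\in\Gamma(U)$, the limit $T_\bg F=\lim_{k\to\infty}T_{g_k}\cdots T_{g_0}F$ exists and
belongs to $\Sscr(U)$. The map $(F,\bg)\mapsto T_\bg F$ is continuous.
\end{lemma}

\begin{proof}
Set $F_0=F$, $F_{k+1}=T_{g_k}F_k$ and $E_k=E(F_k,g_k)$. Let $K\subset U$ be compact, and let $K_k$ be its closed
$2^{-k}\delta$-neighborhood, where $\delta>0$ is so small that $K_0\subset U$. Put $m_k=1+\|F_k\|_{K_k}$.
The differences $T_gF-F$ and $E(F,g)-I$ are sums of monomials of degree at most $d$, each of which contains a component of $g$ or one of its
derivatives. Cauchy's estimates therefore give
\begin{equation}\label{eq:conv}
	\|F_{k+1}-F_k\|_{K_{k+1}}+\|E_k-I\|_{K_{k+1}}\le c^{k+1}\,m_k^d\,2^{-q^k},
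\end{equation}
with $c\ge1$ independent of $k$, $F$ and $\bg$. It follows that $m_{k+1}\le(2c)^{k+1}m_k^d$, and hence
\[
	d^{-k}\log m_k\le\log m_0+\log(2c)\sum_{j\ge1}j\,d^{-j}.
\]
Thus the right side of \eqref{eq:conv} is at most $\exp(c'd^k-q^k\log2)$, where $c'$ depends only on $c$, $d$ and an upper
bound for $m_0$. As $q>d$, this is summable.

Consequently $F_k$ converges uniformly on $K$, and uniformly for $\bg\in\Gamma(U)$ and $F$ in a set which is bounded on $K_0$.
This gives existence and continuity of the limit $(u_\infty,z_\infty)$, which pulls $\alpha_0$ back to $\beta$.
The products $E_k\cdots E_0$ converge on $K$ to a map $E_\infty$ with values in $\Symp$, and $du_\infty=E_\infty du$.
Hence $u_\infty$ is an immersion.
\end{proof}

\subsection{The gluing lemma}
A {\em Stein compact} is a compact set with a basis of Stein neighborhoods.

\begin{proposition}\label{prop:glue}
Let $A,B\subset M$ be compact sets such that $A\cup B$ and $C=A\cap B$ are Stein compacts and
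$\overline{A\setminus B}\cap\overline{B\setminus A}=\varnothing$. Let $U,V,W$ be open neighborhoods of $A,B,C$, and
let $\Kcal\subset\Sscr(W)$ be compact. Then there exist a spray $T$, open sets $A\subset U'\subset U$ and
$B\subset V'\subset V$ with $U'\cap V'\subset W$, a neighborhood $\Pcal$ of the diagonal $\{(F,F):F\in\Kcal\}$ in
$\Kcal\times\Sscr(W)$, and continuous maps $\bg\colon\Pcal\to\Gamma(U')$ and $\bh\colon\Pcal\to\Gamma(V')$
vanishing on the diagonal, such that
\[
	T_{\bg(F,G)}F=T_{\bh(F,G)}G\quad\text{on }U'\cap V'\text{ for all }(F,G)\in\Pcal.
\]
If $A=B$, one can take $U'=V'$ and $\bh=0$.
\end{proposition}

\begin{proof}
We may assume that $W$ is Stein. Choose an open set $W^*$ with $C\subset W^*\Subset W$, and let $T$ and $\varrho$ be given by
Lemma \ref{lem:inverse}.

\smallskip
{\em Step 1: Additive splitting.} Let $A(t)$ and $B(t)$ denote the open $t$-neighborhoods of $A$ and $B$. Choose $t_0>0$
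so small that $A(2t_0)\subset U$, $B(2t_0)\subset V$, $A(2t_0)\cap B(2t_0)\subset W^*$, and there is a smooth function
$\chi\colon M\to[0,1]$ equal to $0$ on the $t_0$-neighborhood of $A\setminus B$ and to $1$ on that of $B\setminus A$.
Choose a Stein open set $D$ with $A\cup B\subset D\subset A(t_0)\cup B(t_0)$, and a smooth plurisubharmonic exhaustion function
$\rho$ on $D$ which is negative on $A\cup B$. For $r\in[0,1]$ set
\[
	D_r=\{\rho<r\},\quad U_r=D_r\cap A((1+r)t_0),\quad V_r=D_r\cap B((1+r)t_0),\quad W_r=U_r\cap V_r.
\]
Then $U_r\cup V_r=D_r$ is Stein, $\chi=0$ near $D_r\setminus V_r$, and $\chi=1$ near $D_r\setminus U_r$. There is $c_0>0$
such that $U_r$ contains the $c_0\delta$-neighborhood of $U_{r-\delta}$ for $0<\delta\le r$, and likewise for $V_r$ and $W_r$.

We write $a\lesssim b$ if $a\le(c/\delta)^cb$ for a constant $c\ge1$ which depends only on the choices made so far.
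Let $\gamma\in\Oscr(W_r)$ be bounded. The form $\gamma\,\bar\di\chi$ extends by zero to a smooth closed $(0,1)$-form on $D_r$.
Let $s$ be the solution of $\bar\di s=\gamma\,\bar\di\chi$ with least $L^2$ norm. By H\"ormander's theorem
\cite[Ch.\ VIII, Sec.\ 6]{Dem}, applied with a fixed weight which is bounded on $D_1$, this norm is at most a constant, independent of $r$, times $\|\gamma\|_{W_r}$.
The functions $\gamma'=\chi\gamma-s\in\Oscr(U_r)$ and $\gamma''=(\chi-1)\gamma-s\in\Oscr(V_r)$ depend linearly on $\gamma$, and
the mean value inequality gives
\begin{equation}\label{eq:split}
	\gamma=\gamma'-\gamma'',\qquad \|\gamma'\|_{U_{r-\delta}}+\|\gamma''\|_{V_{r-\delta}}\lesssim\|\gamma\|_{W_r}.
\end{equation}
If $A=B$, then $U_r=V_r=W_r$, and we take instead $\gamma'=\gamma$ and $\gamma''=0$.

\smallskip
{\em Step 2: A correction of order $q+1$.} Let $0<\delta\le r\le1$, $0<\epsilon\le1$ and $F^0\in\Kcal$. Suppose that
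$F,G\in\Sscr(W_r)$ satisfy $|F-F^0|_{2,W_r}\le\varrho$ and $\|G-F\|_{W_r}\le\epsilon$. We construct
$g\in\Oscr(U_{r-\delta})^N$ and $h\in\Oscr(V_{r-\delta})^N$ such that
\begin{equation}\label{eq:step}
\begin{split}
	\|g\|_{U_{r-\delta}}+\|h\|_{V_{r-\delta}}+|T_gF-F|_{2,W_{r-\delta}}&\lesssim\epsilon,\\
	\|T_hG-T_gF\|_{W_{r-\delta}}&\lesssim\epsilon^{q+1}.
\end{split}
\end{equation}
The construction uses Cauchy's estimates and \eqref{eq:split} a number of times which depends only on $q$. At each use we lower the index of the
domains by a fixed fraction of $\delta$, and we omit the domains from the notation.

Let $R$ and $Q$ be the operators of Lemma \ref{lem:inverse} for $(F^0,F)$. Starting from $g^0=h^0=0$, define
\[
	e^j=T_{h^j}G-T_{g^j}F,\qquad g^{j+1}=g^j+(Re^j)',\qquad h^{j+1}=h^j+(Re^j)''.
\]
We claim that $\|g^j\|+\|h^j\|\lesssim\epsilon$ and $\|e^j\|\lesssim\epsilon^{j+1}$ for $0\le j\le q$. This holds for $j=0$.
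Assume it for some $j<q$. Then $\|(Re^j)'\|+\|(Re^j)''\|\lesssim\epsilon^{j+1}$, which gives the first bound for $j+1$.

Expand $T_{h+k}G-T_hG-\dot T_Fk$ as a differential polynomial in $F$, $G-F$, $h$ and $k$. Every monomial contains one factor
coming from $k$ and a second one coming from $h$, $k$ or $G-F$. Applying this to both terms of $e^{j+1}$, and using
\eqref{eq:split} and \eqref{eq:inverse}, we obtain
\[
	\|e^{j+1}-Q\Lcal_Fe^j\|=\|e^{j+1}-e^j+\dot T_F(Re^j)\|\lesssim\epsilon^{j+2}.
\]
By Lemma \ref{lem:spray}, both $\widetilde F=T_{g^j}F$ and $\widetilde F+e^j=T_{h^j}G$ are solutions. Hence \eqref{eq:quad} gives
$\|\Lcal_{\widetilde F}e^j\|\lesssim\epsilon^{2j+2}$. By \eqref{eq:L}, the difference $\Lcal_Fe^j-\Lcal_{\widetilde F}e^j$ is bilinear in
$\widetilde F-F$ and $e^j$, and $\|\widetilde F-F\|\lesssim\epsilon$. Therefore $\|\Lcal_Fe^j\|\lesssim\epsilon^{j+2}$, and
so $\|e^{j+1}\|\lesssim\epsilon^{j+2}$. This proves the claim, and \eqref{eq:step} holds with $g=g^q$ and $h=h^q$.

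The maps $g$ and $h$ depend continuously on $(F^0,F,G)$ in the norms used above. They vanish if $F=G$, and $h=0$ if $A=B$.

\smallskip
{\em Step 3: Iteration.} Let $c$ be a constant for \eqref{eq:step}. Put $r_k=2^{-k}$ and $\epsilon_k=\epsilon_0^{q^k}$, where
$0<\epsilon_0\le1/4$ is so small that
\[
	(2^{k+1}c)^c\,\epsilon_k^{1/2}\le1\ \text{ for all }k\ge0,\qquad\sum_{k\ge0}\epsilon_k^{1/2}\le\varrho.
\]
Let $\Pcal$ consist of the pairs $(F,G)\in\Kcal\times\Sscr(W)$ with $\|F-G\|_{W^*}<\epsilon_0$. Given such a pair, set $F^0=F_0=F$ and
$G_0=G$. Apply Step 2 to $(F_k,G_k)$ with $r=r_k$, $\delta=r_{k+1}$ and $\epsilon=\epsilon_k$, call the result $(g_k,h_k)$, and put
$F_{k+1}=T_{g_k}F_k$ and $G_{k+1}=T_{h_k}G_k$. On the domains with index $r_{k+1}$ we have
\[
	\|g_k\|+\|h_k\|+|F_{k+1}-F_k|_2\le\epsilon_k^{1/2}\le2^{-q^k},\qquad\|G_{k+1}-F_{k+1}\|\le\epsilon_{k+1}.
\]
In particular $|F_{k+1}-F^0|_2\le\varrho$, so the induction continues. Take $U'=U_0$, $V'=V_0$, $\bg=(g_k)$ and
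$\bh=(h_k)$. Since $F_k-G_k\to0$ on $W_0$, the limits $T_\bg F$ and $T_\bh G$ given by Lemma \ref{lem:infinite} agree there.
\end{proof}

\subsection{Approximation of homotopies}

\begin{lemma}\label{lem:Runge}
Let $W$ be an open neighborhood of a Stein compact $C$, let $P$ be a compact metric space, and let
$\gamma\colon P\times[0,1]\to\Sscr(W)$ be continuous. There is an open set $W_1$ with $C\subset W_1\subset W$ and the following
property. Let $V$ and $W_2\subset W_1\cap V$ be open sets such that $\Oscr(V)$ is dense in $\Oscr(W_2)$, and let
$b\colon P\to\Sscr(V)$ be continuous with $b(p)=\gamma(p,0)$ on $W_2$. Then $\gamma$ can be approximated, uniformly in $(p,t)$ and on compact subsets
of $W_2$, by continuous maps $\tilde b\colon P\times[0,1]\to\Sscr(V)$ such that $\tilde b(p,t)=b(p)$ whenever $t=0$ or the path
$\gamma(p,\cdot)$ is constant.
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:glue} with $A=B=C$ and with $\Kcal$ the image of $\gamma$, and let $W_1=U'$. For a sufficiently fine subdivision
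$0=t_0<\dots<t_l=1$, the maps
\[
	\bg^j(p,t)=\bg\bigl(\gamma(p,\min\{t,t_{j-1}\}),\gamma(p,\min\{t,t_j\})\bigr)\in\Gamma(W_1),\qquad 1\le j\le l,
\]
are defined, and $\gamma(p,t)=T_{\bg^l(p,t)}\cdots T_{\bg^1(p,t)}\gamma(p,0)$ on $W_1$. They vanish on the closed set
$\Sigma$ of those $(p,t)$ for which $t=0$ or $\gamma(p,\cdot)$ is constant.

Replace all but the first $k$ terms of each sequence $\bg^j$ by zero. By Lemma \ref{lem:infinite} and compactness, the resulting solutions converge
to $\gamma(p,t)$ in $\Sscr(W_1)$ as $k\to\infty$, uniformly in $(p,t)$. For a fixed large $k$ they have the form
$T'_{g(p,t)}\gamma(p,0)$, where $T'$ is a spray and $g\colon P\times[0,1]\to\Oscr(W_1)^{N'}$ is continuous and vanishes on $\Sigma$.
Using the density assumption and a fine partition of unity on $P\times[0,1]$, we approximate $g$ in $\Oscr(W_2)^{N'}$ by a continuous map
$\tilde g$ into $\Oscr(V)^{N'}$. On the members of the partition which meet $\Sigma$ we use the approximant zero, so
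$\tilde g$ vanishes on $\Sigma$. By Lemma \ref{lem:spray}, $\tilde b(p,t)=T'_{\tilde g(p,t)}b(p)$ has the required properties.
\end{proof}


\section{Proof of Theorem \ref{th:Oka}}\label{sec:proof-Oka}

We first recall the part of Studer's theorem that we need. Let $\B$ be a closed Euclidean unit ball of any real
dimension $\ge0$. All maps from $\B$ and all homotopies are continuous, and restrictions to smaller open sets are omitted from the notation.

An inclusion $\mathscr A\subset\mathscr B$ of sheaves of topological spaces on $M$, where $\mathscr A$ has the subspace topology, is a
{\em local weak homotopy equivalence} if the following holds for every open set $U$ and every $\zeta\in U$. Each map
$(\B,\di\B)\to(\mathscr B(U),\mathscr A(U))$ becomes, after shrinking $U$ around $\zeta$, homotopic relative to $\di\B$ to a map into
$\mathscr A(U)$.

A {\em $\mathcal C$-pair} is a pair $(A,B)$ such that $A$, $B$, $A\cup B$ and $C=A\cap B$ are Stein compacts,
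$\overline{A\setminus B}\cap\overline{B\setminus A}=\varnothing$, and $C$ is convex in $B$ with respect to the functions holomorphic near $B$.
It is {\em weakly flexible} for $\mathscr A$ if the following holds. Let $U,V$ and $W\subset U\cap V$ be open neighborhoods of $A,B$ and $C$. Let
$a\colon\B\to\mathscr A(U)$, $b\colon\B\to\mathscr A(V)$ and $c_s\colon\B\to\mathscr A(W)$ $(s\in[0,1])$ satisfy $c_0=a$ and $c_1=b$, with
$c_s|_{\di\B}$ independent of $s$. Then, on smaller neighborhoods of $A,B,C$, there are homotopies $a_t,b_t,c_{s,t}$ $(t\in[0,1])$
starting at $a,b,c_s$ such that
\begin{enumerate}
\item $c_{0,t}=a_t$ and $c_{1,t}=b_t$;
\item $a_t$, $b_t$ and $c_{s,t}$ are independent of $t$ on $\di\B$;
\item $c_{s,1}$ is independent of $s$;
\item as a map $\B\to\mathscr A(\mathring A)$, $a_t$ stays in a prescribed neighborhood of $a$.
\end{enumerate}

\begin{theorem}[{Studer \cite[Theorem 1]{Studer}}]\label{th:Studer}
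Let $\mathscr A\subset\mathscr B$ be a local weak homotopy equivalence of sheaves of topological spaces on a second countable Stein
manifold $M$. Assume that the spaces $\mathscr A(U)$ and $\mathscr B(U)$ admit complete metrics for all open sets $U$, and that every
$\mathcal C$-pair is weakly flexible for both sheaves. Then $\mathscr A(M)\hookrightarrow\mathscr B(M)$ is a weak homotopy equivalence.
In particular, $\mathscr A(M)\ne\varnothing$ if $\mathscr B(M)\neq\varnothing$.
\end{theorem}

We take $\mathscr A=\Sscr$ and $\mathscr B(U)=\mathscr C(U,\C^{2n+1})\times\Fscr(U)$, with the inclusion $F\mapsto(F,du)$. All these spaces
are $G_\delta$ subsets of Fr\'echet spaces, so they admit complete metrics.

Formal solutions are the continuous sections of
\[
	Z=\{(\zeta,\Theta)\in\mathrm{Hom}(TM,\C^{2n}):\ \Theta\text{ is injective},\ \Theta^*\omega=d\beta_\zeta\}\longrightarrow M.
\]
The differential of $\Theta\mapsto\Theta^*\omega$ sends $\dot\Theta$ to the $2$-form
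\begin{equation}\label{eq:dTheta}
	(\tau,\tau')\mapsto\omega(\dot\Theta\tau,\Theta\tau')-\omega(\dot\Theta\tau',\Theta\tau).
\end{equation}
If $\Theta$ is injective, then $\omega(\dot\Theta\tau,\Theta\tau')$ is an arbitrary bilinear form, so this differential is surjective.
Hence $Z$ is a complex submanifold and $Z\to M$ is a submersion. In particular, there is a smooth fibre preserving retraction onto $Z$
from a neighborhood of $Z$ in $\mathrm{Hom}(TM,\C^{2n})$.

\begin{lemma}\label{lem:local}
The inclusion $\Sscr\subset\mathscr B$ is a local weak homotopy equivalence.
\end{lemma}

\begin{proof}
We work in a coordinate ball centered at the given point $\zeta=0$, and shrink it finitely many times. Let $(F_p,\Theta_p)$, $p\in\B$, be
the given family. Extend the holomorphic maps $F_p$ $(p\in\di\B)$ to $\B$ by the formula $|p|F_{p/|p|}$, with the value zero at $p=0$.
Adding affine maps which vanish for $p\in\di\B$, we get a continuous family of holomorphic maps $G_p=(u_p,z_p)$ with
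\begin{equation}\label{eq:jet}
	G_p(0)=F_p(0),\qquad du_p(0)=\Theta_p(0),\qquad G_p=F_p\ \text{ for }p\in\di\B.
\end{equation}
The defect $\vartheta_p=\beta-G_p^*\alpha_0$ satisfies $d\vartheta_p(0)=0$, and it vanishes for $p\in\di\B$.

By Lemma \ref{lem:general} there are finitely many $S_j\in\Symp$ and continuous functions $\chi_j\colon\B\to[0,1]$ such that
$\prod_j(1-\chi_j)=0$ and the components $x_1,\dots,x_m$ of $S_j\Theta_p(0)$ are linearly independent for $p\in\mathrm{supp}\,\chi_j$.
For each $j$ in turn we make the following correction. Let $(x,y,z)$ be the composition of $G_p$ with a lift of $S_j$ to $\Gcal$. Put
$\kappa_p(\zeta)=\int_0^1(\vartheta_p)_{t\zeta}(\zeta)\,dt$. Since $d\vartheta_p(0)=0$, Poincar\'e's homotopy formula shows that
$\vartheta_p-d\kappa_p=O(|\zeta|^2)$. For $p\in\mathrm{supp}\,\chi_j$ we can thus write
$\vartheta_p-d\kappa_p=\sum_{i\le m}\mu_i\,dx_i$ near $0$, with $\mu_i=O(|\zeta|^2)$. Replace $z$ by $z+\chi_j(p)\kappa_p$ and $y_i$ by
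$y_i-\chi_j(p)\mu_i$ for $i\le m$, and transform back. This preserves \eqref{eq:jet} and multiplies the defect by $1-\chi_j(p)$. After all
these corrections, the maps $G_p$ are solutions on a common ball.

By \eqref{eq:jet}, $\Theta_p$ and $du_p$ are uniformly as close as we wish on a small ball. Join $(F_p,\Theta_p)$ linearly to
$(G_p,du_p)$, and apply the retraction onto $Z$ to the second component. This homotopy is constant for $p\in\di\B$.
\end{proof}

\begin{lemma}\label{lem:flexible}
Every $\mathcal C$-pair $(A,B)$ is weakly flexible for $\mathscr B$ and for $\Sscr$.
\end{lemma}

\begin{proof}
We may assume that $C\ne\varnothing$. For $\mathscr B$, choose a continuous function $\chi\colon M\to[0,1]$ which has compact support in $W$
and equals $1$ near $C$. Take $a_t=a$, let $b_t(\zeta)=c_{1-t\chi(\zeta)}(\zeta)$ on $W$ and $b_t=b$ elsewhere, and let
$c_{s,t}=c_{s(1-t)}$ near $C$.

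Now consider $\Sscr$. We begin by fixing all neighborhoods. Let $W_1$ be given by Lemma \ref{lem:Runge} for
$\gamma(p,t)=c_{1-t}(p)$. By the convexity of $C$ in $B$, there are finitely many functions $f_i$, holomorphic near $B$, with
$\max_i|f_i|<1$ on $C$ and $\max_i|f_i|>1$ on $B\setminus W_1$. For a small Stein neighborhood $V_1\subset V$ of $B$, the set
$W_2=\{\zeta\in V_1:\max_i|f_i(\zeta)|<1\}$ satisfies $C\subset W_2\subset W_1$, and $\Oscr(V_1)$ is dense in $\Oscr(W_2)$ by the Oka--Weil theorem.
Let $\Kcal$ be the compact family of all $c_s(p)$. Apply Proposition \ref{prop:glue} to $(A,B)$, the neighborhoods $U,V_1,W_2$, and $\Kcal$.
This gives $T,U',V',\Pcal,\bg,\bh$; put $W_3=U'\cap V'$. Apply it once more to $(C,C)$, the neighborhood $W_3$, and $\Kcal$.
This gives $T^\sharp,\Pcal^\sharp,\bg^\sharp$ and a neighborhood $W'\subset W_3$ of $C$. For $(F,G)\in\Pcal^\sharp$, the path
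\begin{equation}\label{eq:path}
	[0,1]\ni\tau\longmapsto T^\sharp_{\tau\bg^\sharp(F,G)}F\in\Sscr(W')
\end{equation}
joins $F$ to $G$, depends continuously on $(F,G)$, and is constant if $F=G$.

Next, Lemma \ref{lem:Runge} gives a homotopy $\tilde b_t\colon\B\to\Sscr(V_1)$, starting at $b$ and constant on $\di\B$, which approximates
$c_{1-t}$ in $\Sscr(W_2)$. If the approximation is close enough, then $(c_0(p),\tilde b_1(p))\in\Pcal$ for all $p$. Write $\bg,\bh$ for the values at this pair;
they vanish for $p\in\di\B$. Define
\[
	(a_t,b_t)=\begin{cases}(a,\ \tilde b_{2t}),&0\le t\le1/2,\\
	(T_{(2t-1)\bg}\,a,\ T_{(2t-1)\bh}\,\tilde b_1),&1/2\le t\le1.\end{cases}
\]
By Lemma \ref{lem:infinite} these are homotopies in $\Sscr(U')$ and $\Sscr(V')$, however large $\tilde b_1$ may be on $V'$. They are constant
on $\di\B$, and $a_1=b_1$ on $W_3$.

Put $c^0_{s,t}=c_{s\max\{1-2t,0\}}$. As the approximation improves, $\bg$ and $\bh$ tend to zero uniformly in $p$. By the continuity
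statement in Lemma \ref{lem:infinite}, applied on $U'$ and on $W_3$, it follows that $a_t\to a$ in $\Sscr(U')$ and $b_t\to c^0_{1,t}$ in
$\Sscr(W_3)$, uniformly in $(p,t)$. In particular, we can achieve (4).

Define $c_{s,t}\in\Sscr(W_3)$ on the boundary of the square $[0,1]^2$ by $c_{s,0}=c_s$, $c_{0,t}=a_t$, $c_{1,t}=b_t$ and $c_{s,1}=a_1$.
For a sufficiently close approximation we have $(c^0_{s,t},c_{s,t})\in\Pcal^\sharp$ for all $p$ and all boundary points $(s,t)$.
Extend $c_{s,t}$ to the square by placing a rescaled copy of $c^0$ on a smaller concentric square and using the paths \eqref{eq:path} on the collar.
The extension has values in $\Sscr(W')$, and it is independent of $(s,t)$ for $p\in\di\B$. Hence (1)--(3) hold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Oka}]
(a) This follows from Theorem \ref{th:Studer} and Lemmas \ref{lem:local} and \ref{lem:flexible}, since the factor
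$\mathscr C(M,\C^{2n+1})$ of $\mathscr B(M)$ is contractible.

(b) Let $\Theta\in\Fscr(M)$ agree with $du$ on a Stein neighborhood $W$ of $K$. By (a) there is $G\in\Sscr(M)$ whose formal solution is
homotopic to $\Theta$. By (a) for the manifold $W$, there is a path from $G$ to $F$ in $\Sscr(W)$. Apply Lemma \ref{lem:Runge} to this path, with $C=K$,
$V=M$, $b=G$, and $W_2\subset W_1$ a neighborhood of $K$ which is Runge in $M$.

(c) Let $F\in\Sscr(M)$ and let $K\subset M$ be compact. Since $F$ is an immersion, there is $\delta>0$ such that all holomorphic maps close to
$F$ separate distinct points of $K$ at distance less than $\delta$. Let $\Delta$ be the compact set of pairs $(\zeta,\zeta')\in K\times K$ at
distance at least $\delta$.

Fix $(\zeta,\zeta')\in\Delta$. If $J_\sigma(\zeta)\ne0$, then by \eqref{eq:L} and \eqref{eq:HT} the vector $e=\dot T^\sigma_Fg$ has
$H(e)=J_\sigma^4g$ and $\omega(w,du)=-d(J_\sigma^4g)$, and these take arbitrary values at $\zeta$. The vectors at $\zeta$ for which both
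quantities vanish are supplied by Lemma \ref{lem:three}. So there is a spray $T$ for which the vectors $(\dot T_Fg)(\zeta)$ fill $\C^{2n+1}$.
They depend only on the $1$-jet of $g$ at $\zeta$. Hence we may take $g\in\Oscr(M)^N$ with vanishing $1$-jet at $\zeta'$, and then $(\dot T_Fg)(\zeta')=0$.

By compactness of $\Delta$, composing finitely many such sprays gives a holomorphic family $F_t\in\Sscr(M)$, $t\in\C^r$, with $F_0=F$, such that
the $t$-derivative of $F_t(\zeta)-F_t(\zeta')$ is surjective near $\Delta\times\{0\}$. There, the zero set of this map is a complex manifold of dimension
$2m+r-(2n+1)<r$, so its projection to $\C^r$ has measure zero. Thus $F_t$ is injective on $K$ for almost all small $t$, and it is joined to
$F$ by an arbitrarily short path in $\Sscr(M)$.

Repeat this for the members $K_1\subset K_2\subset\cdots$ of an exhaustion of $M$. Injectivity on $K_j$ is an open condition in $\Sscr(M)$.
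If the diameters of the successive paths, in a complete metric on $\Sscr(M)$, decrease fast enough, then their concatenation converges to an injective
solution, which is as close to $F$ as desired.
\end{proof}


\section{Proof of Theorem \ref{th:main} and of the corollaries}\label{sec:proof-main}

We shall use the following case of Gromov's Oka principle; see \cite{GOka} and \cite[Theorem 6.2.2]{Fbook}. Let $Y\to M$ be a holomorphic submersion
onto a Stein manifold. Suppose that $s\colon Y\times\C^r\to Y$ is a fibre preserving holomorphic map such that $s(\cdot,0)=\Id$ and
$\di_ts(\Lambda,t)|_{t=0}$ maps $\C^r$ onto the vertical tangent space at every $\Lambda\in Y$. Then every continuous section of $Y\to M$ is
homotopic to a holomorphic one.

\begin{proof}[Proof of Theorem \ref{th:main}]
We have already observed that (a) implies (b). Assume (b). We replace $X$ by a Stein neighborhood, with convex fibres, of the zero section $M$ in the
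normal bundle of $f$, and we replace $\xi$ by its pullback. Then $\nu$ is topologically trivial on $X$, and hence holomorphically trivial by Oka's theorem.
So $\xi=\ker\alpha$ for a holomorphic contact form $\alpha$ on $X$. Let $\mathcal R$ be its Reeb field, defined by $\alpha(\mathcal R)=1$ and
$\mathcal R\,\rfloor\,d\alpha=0$.

\smallskip
{\em Step 1: Choice of the contact form.} We arrange that $\mathcal R$ is nowhere tangent to $M$. Let $h_1,\dots,h_r\in\Oscr(X)$ have
differentials spanning $T^*X$, and put $h^t=\sum_jt_jh_j$ for $t\in\C^r$. The Reeb field of $e^{h^t}\alpha$ is proportional to $\mathcal R+Y^t$,
where $Y^t\in\xi$ is determined by $Y^t\rfloor\,d\alpha=dh^t$ on $\xi$. For each $\zeta\in M$, the linear map $t\mapsto Y^t(\zeta)\in\xi_\zeta$ is onto.
The set $T_\zeta M\cap(\mathcal R(\zeta)+\xi_\zeta)$ is empty or an affine space of dimension $m-1$. Hence the analytic set
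\[
	\{(\zeta,t)\in M\times\C^r:\ \mathcal R(\zeta)+Y^t(\zeta)\in T_\zeta M\}
\]
has dimension at most $m+r-(2n-m+1)<r$. Choose $t$ outside its projection to $\C^r$ and replace $\alpha$ by $e^{h^t}\alpha$.

\smallskip
{\em Step 2: The map on $M$.} Let $\beta=\alpha|_{TM}$, and let $\pi\colon TX|_M\to\xi|_M$ be the projection along $\mathcal R$.
It satisfies $d\alpha(\pi\,\cdot,\pi\,\cdot)=d\alpha$, and by Step 1 it is injective on $TM$. By (b) there is a continuous family of symplectic isomorphisms
$\Lambda_0(\zeta)\colon(\xi_\zeta,d\alpha)\to(\C^{2n},\omega)$, $\zeta\in M$. Then $\Theta_0=\Lambda_0\pi|_{TM}$ belongs to $\Fscr(M)$.
Theorem \ref{th:Oka} gives an injective solution $F=(u,z)\in\Sscr(M)$ and a homotopy $\Theta_t\in\Fscr(M)$ from $\Theta_0$ to $\Theta_1=du$.
Smoothing in $t$ and retracting onto $Z$, we may assume that $\dot\Theta_t$ exists and is continuous in $(\zeta,t)$.

\smallskip
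{\em Step 3: The normal directions.} We find a holomorphic family of symplectic isomorphisms $\Lambda(\zeta)\colon\xi_\zeta\to\C^{2n}$ with
$\Lambda\pi|_{TM}=du$.

The elements $S$ of the Lie algebra $\mathfrak{sp}$ of $\Symp$ correspond to the symmetric bilinear forms $\omega(S\,\cdot,\cdot)$ on $\C^{2n}$.
Let $\dot\Theta$ be tangent to the fibre $Z_\zeta$ at $\Theta$. By \eqref{eq:dTheta}, the bilinear form $(\Theta\tau,w)\mapsto\omega(\dot\Theta\tau,w)$
on $\mathrm{im}\,\Theta\times\C^{2n}$ is symmetric on $\mathrm{im}\,\Theta\times\mathrm{im}\,\Theta$, so it extends to a symmetric form on $\C^{2n}$. Therefore
\begin{equation}\label{eq:onto}
	\mathfrak{sp}\to T_\Theta Z_\zeta,\quad S\mapsto S\Theta,\qquad\text{is surjective.}
\end{equation}
It follows that $\Lambda\mapsto\Lambda\pi|_{TM}$ is a submersion from the bundle of symplectic isomorphisms $\xi_\zeta\to\C^{2n}$ to $Z$.
The preimage $Y$ of the graph of $du$ is thus a complex manifold, and $Y\to M$ is a holomorphic submersion.

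This submersion has a continuous section. Indeed, by \eqref{eq:onto} the solution $S_t(\zeta)\in\mathfrak{sp}$ of $S_t\Theta_t=\dot\Theta_t$ with least norm is
continuous in $(\zeta,t)$. Solve $\dot A_t=S_tA_t$ with $A_0=I$. Then $A_t\in\Symp$ and $A_t\Theta_0=\Theta_t$, so $A_1\Lambda_0$ is a section of $Y$.

Again by \eqref{eq:onto}, the spaces $\{S\in\mathfrak{sp}:S\,du_\zeta=0\}$ form a holomorphic vector bundle on $M$. Let $S^1,\dots,S^r$ be global
holomorphic sections generating it. The map
\[
	s(\Lambda,t)=\exp\Bigl(\sum_jt_jS^j(\zeta)\Bigr)\Lambda,\qquad\Lambda\in Y_\zeta,\ t\in\C^r,
\]
satisfies the hypotheses of Gromov's theorem. Hence $Y\to M$ has a holomorphic section $\Lambda$.

\smallskip
{\em Step 4: The Gray--Moser argument.} This step is standard; compare \cite[Sec.\ 2.2]{Geiges} and \cite{AF}. For $\zeta\in M$ define
$\mathcal A_\zeta\colon T_\zeta X\to\C^{2n+1}$ by
\[
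	\mathcal A_\zeta\tau=\bigl(\Lambda\pi\tau,\ \alpha(\tau)+y(\zeta)\cdot dx(\Lambda\pi\tau)\bigr),
\]
where $y(\zeta)$ is the $y$-component of $F(\zeta)$. This linear map pulls the forms $\alpha_0$ and $d\alpha_0$ at $F(\zeta)$ back to $\alpha$ and $d\alpha$ at $\zeta$.
It agrees with $dF_\zeta$ on $T_\zeta M$, because $F^*\alpha_0=\beta$. For a normal vector $\tau$ at $\zeta$ put
$\widetilde F(\zeta,\tau)=F(\zeta)+\mathcal A_\zeta\tau$. Then $\widetilde F\colon X\to\C^{2n+1}$ is holomorphic and $d\widetilde F=\mathcal A$ along $M$.
So $\alpha'=\widetilde F^*\alpha_0$ satisfies $\alpha'=\alpha$ and $d\alpha'=d\alpha$ on $TX|_M$.

The forms $\alpha^t=(1-t)\alpha+t\alpha'$, $t\in[0,1]$, are therefore contact forms on a neighborhood of $M$. Let $Y_t$ be the holomorphic vector field in
$\ker\alpha^t$ for which $\alpha'-\alpha+Y_t\rfloor\,d\alpha^t$ vanishes on $\ker\alpha^t$. It is zero on $M$, so its flow $\phi_t$ fixes $M$ and
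exists for all $t\in[0,1]$ on a neighborhood of $M$. By Cartan's formula, $\frac{d}{dt}\phi_t^*\alpha^t$ is a multiple of $\phi_t^*\alpha^t$.
Hence $\phi_1^*\alpha'$ is a nowhere vanishing multiple of $\alpha$. Thus $\Phi=\widetilde F\circ\phi_1$ is a Darboux chart with $\Phi|_M=F$.
Being locally biholomorphic and injective on $M$, it is injective near every compact subset of $M$.
\end{proof}

\begin{remark}\label{rem:AF}
Steps 3 and 4 show that every solution $F$ with $du$ homotopic to $\Theta_0$ is the restriction of a Darboux chart. If $M$ is a Legendrian curve, then
$\beta=0$ and $\Fscr(M)\cong\mathscr C(M,\C^{2n}\setminus\{0\})$ is path connected. We may then take $F=(x_1,0,\dots,0)$, where $x_1\colon M\to\C$ is a
holomorphic immersion. The same applies to the zero section of the model $M\times\C^{2n}$ with the form $dz-y_1\theta-\sum_{i\ge2}y_idx_i$.
The two charts agree on $M$, so composing one of them with the local inverses of the other identifies neighborhoods of $M$. This is
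\cite[Theorem 1.1]{AF}.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:low}]
A line bundle is topologically trivial exactly when its first Chern class vanishes, and all bundles over a contractible manifold are trivial.
By the Andreotti--Frankel theorem, $M$ has the homotopy type of a CW complex of dimension at most $m$. The classifying space of $\Symp$ is
$3$-connected with fourth homotopy group $\Z$, and its fourth integral cohomology group is generated by $c_2$. Hence a complex symplectic bundle
over $M$ is trivial if $m\le3$, and for $m=4$ it is trivial exactly when $c_2=0$. Finally, $c_2(f^*\xi)=c_2(f^*TX)$ if $f^*\nu$ is trivial.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Lag}]
A symplectic trivialization of $TM\oplus T^*M$ restricts on $TM$ to a formal solution for $\beta=0$, so (iii) implies (ii) by Theorem \ref{th:Oka}.
Projection to $\C^{2n}$ shows that (ii) implies (i). If $u$ is a Lagrangian immersion, then $du(TM)$ has a continuous Lagrangian complement, since the
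Lagrangian complements at each point form an affine space. The form $\omega$ identifies this complement with $T^*M$, which gives (iii).
The last assertions follow from the previous proof and the formula $c_2(TM\oplus T^*M)=2c_2(M)-c_1(M)^2$.
\end{proof}

\begin{remark}
The condition on $f^*\xi$ in Theorem \ref{th:main} is not automatic, even for Legendrian embeddings with $\nu$ trivial. The affine fourfold
$M=\{([a],[b])\in\CP^2\times\CP^2:\sum_ia_ib_i\ne0\}$ contains the totally real copy $\{([a],[\bar a])\}$ of $\CP^2$. On it, $TM$ is the
complexified tangent bundle, so $2c_2(M)-c_1(M)^2$ evaluates to $-2p_1(\CP^2)=-6$. Hence the zero section of the contact manifold
$J^1M=T^*M\times\C$ has no Darboux chart around it.
\end{remark}


\end{document}
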